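\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}\newtheorem{remark}{Remark}[section]
\newcommand{\Div}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\one}{\mathbf 1}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}
\title{A regularity criterion at one scale without pressure, with two velocity components below the exponent $5/2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Wang, Wu and Zhou proved that a suitable weak solution of the three-dimensional Navier--Stokes equations is regular if $\iint_{Q(1)}|u|^{5/2+\delta}$ is small. We show that the extra $\delta$ is needed for at most one component, and that the exponent of the other two can be taken below $5/2$. For every $\delta>0$, regularity follows from
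$$\iint_{Q(1)}\big(|u_1|^p+|u_2|^p+|u_3|^{\frac52+\delta}\big)\,dxdt\le\varepsilon,\qquad 2+\frac1{2+2\delta}<p\le\frac52 .$$
In fact only $u_3$ has to be small, and a bound suffices for $u_1,u_2$. If $u_3$ is bounded in $L^\infty_tL^{3/2+\delta}_x$, every $p>2$ is allowed. No bound on the pressure is used.
\end{abstract}

\section{Introduction}

This paper concerns interior regularity for the three-dimensional incompressible Navier--Stokes system
\begin{equation}\label{NS}
\partial_tu-\Delta u+u\cdot\nabla u+\nabla\Pi=0,\qquad \Div u=0,
\end{equation}
with velocity $u=(u_1,u_2,u_3)$ and pressure $\Pi$.

A criterion at one scale deduces that a suitable weak solution is bounded near the origin from the size of its norms on the single cylinder $Q(1)$. Such criteria go back to Caffarelli, Kohn and Nirenberg \cite{CKN}. The form due to Lin \cite{Lin} and to Ladyzhenskaya and Seregin \cite{LS} is
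$$\iint_{Q(1)}\big(|u|^3+|\Pi|^{3/2}\big)\,dxdt\le\varepsilon .$$
He, Wang and Zhou \cite{HWZ} lowered the exponents in this condition, and Wolf \cite{Wolf} removed the pressure from it. Wang, Wu and Zhou \cite{WWZ} did both: for each $\delta>0$ it is enough that
\begin{equation}\label{wwz}
\iint_{Q(1)}|u|^{\frac52+\delta}\,dxdt\le\varepsilon .
\end{equation}
Kwon \cite{Kwon} extended \eqref{wwz} to the mixed norms
\begin{equation}\label{mixed}
\|u\|_{L^{s,q}(Q(1))}\le\varepsilon,\qquad \frac2s+\frac3q<2,
\end{equation}
with $s,q>2$. Li, Wang and Zhou \cite{LWZ} covered all $s\ge2$, which includes the $L^{\infty,3/2+\delta}$ criterion of Chae and Wolf \cite{CW}.

For $s=q$, all these results stop at the exponent $5/2$, for a simple reason. A region of diameter $\ell$ that moves with speed $\ell^{-2}$ crosses the unit ball within its diffusion time, and it contributes only $\ell^{5-2p}$ to $\iint|u|^p$. Albritton and Dong \cite{AD} used this picture to show that the range in \eqref{mixed} is sharp for passive scalars.

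A second group of results asks for smallness of one component. Kukavica, Rusin and Ziane \cite{KRZ} obtained regularity from
\begin{equation}\label{krz}
\iint_{Q(1)}\big(|u|^3+|\Pi|^{3/2}\big)\,dxdt\le M,\qquad \iint_{Q(1)}|u_3|^3\,dxdt\le\varepsilon(M);
\end{equation}
see \cite{KN,Yu} for refinements. The first condition in \eqref{krz} already bounds the local energy, so the threshold $5/2$ plays no role there.

Our main result crosses this threshold for two of the three components.

\begin{theorem}\label{main}
Let $2<p\le5/2$, $2<s\le\infty$ and $3/2<q\le\infty$ satisfy
\begin{equation}\label{range}
\frac1{(p-2)s}+\frac3q<2 .
\end{equation}
For every $M\ge1$ there is $\varepsilon=\varepsilon(p,s,q,M)>0$ with the following property. If $(u,\Pi)$ is a suitable weak solution of \eqref{NS} in $Q(1)$ with
\begin{equation}\label{hyp}
\|u\|_{L^p(Q(1))}+\|u_3\|_{L^{s,q}(Q(1))}\le M
\end{equation}
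and $\|u_3\|_{L^1(Q(1))}\le\varepsilon$, then $u\in L^\infty(Q(1/16))$.
\end{theorem}

The choices $s=q=5/2+\delta$ and $s=\infty$, together with H\"older's inequality, give the following two criteria.

\begin{cor}\label{cor}
Let $\delta>0$ and $2+\frac1{2+2\delta}<p\le\frac52$. There is $\varepsilon=\varepsilon(\delta,p)>0$ such that a suitable weak solution in $Q(1)$ is bounded in $Q(1/16)$ under either of the conditions
\begin{gather}
\iint_{Q(1)}\big(|u_1|^p+|u_2|^p+|u_3|^{\frac52+\delta}\big)\,dxdt\le\varepsilon,\label{c1}\\
\|u\|_{L^{2+\delta}(Q(1))}+\|u_3\|_{L^{\infty,\frac32+\delta}(Q(1))}\le\varepsilon .\label{c2}
\end{gather}
\end{cor}

\begin{remark}
For each $\delta>0$, criterion \eqref{c1} contains \eqref{wwz}. It allows the endpoint $p=5/2$ and an interval of smaller exponents, whose lower end tends to $2$ as $\delta\to\infty$. Theorem \ref{main} also contains \eqref{krz}: for $s=q=3$ it drops the pressure bound and lowers the exponent of $u_1,u_2$ from $3$ to any $p>7/3$.
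\end{remark}

\begin{remark}
We do not decide whether \eqref{wwz} implies regularity with $\delta=0$ for all three components. Nor do we claim that \eqref{range} is optimal. In particular, we do not know whether \eqref{c1} suffices for every $p>2$.
\end{remark}

The proof has two steps. The first and main one is an estimate of Caccioppoli type, which needs no smallness.

\begin{prop}\label{cacc}
Let $p,s,q$ be as in Theorem \ref{main}. Every suitable weak solution in $Q(1)$ that satisfies \eqref{hyp} obeys
$$\|u\|_{L^{p,10/3}(Q(1/2))}+\|\nabla u\|_{L^2(Q(1/2))}\le C(p,s,q,M).$$
\end{prop}

This estimate is false for $p<2$, even when $u_3=0$, as the potential flows $u=A(t)(x_1,-x_2,0)$ show.

For $p<5/2$ the cubic term of the local energy inequality cannot be absorbed by interpolation. We therefore test the momentum equation with a cut-off version of the divergence-free field
$$\varphi=\nabla\partial_3S-e_3\Delta S,\qquad S(x)=x_3|x|^{1+\alpha},$$
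where $\alpha>0$ is small. The moment $\int u\cdot\varphi$ depends on $u_3$ alone, while its time derivative controls a Riesz potential of the full energy density $|u|^2$ (Lemma \ref{virial}). Consequently, unless $u_3$ is large, a concentration of energy at one scale forces a concentration at a much larger scale. Finitely many repetitions lead to a scale at which the available energy is insufficient. This gives a power saving in the cubic term.

The virial inequality is a weighted, local relative of the equipartition identities in \cite{DS,Chae}. Homogeneous weights of this kind are familiar from the stationary theory of Frehse and R\r{u}\v{z}i\v{c}ka \cite{FR}. We integrate the inequality against the energy density, an idea taken from the interaction Morawetz estimate \cite{CKSTT}.

The second step is a compactness argument that follows \cite{KRZ}, modified so that no pressure bound is needed.

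Section \ref{sec2} contains the quoted results, the removal of the harmonic pressure and the virial inequality. Proposition \ref{cacc} is proved in Section \ref{sec3}, and Theorem \ref{main} in Section \ref{sec4}.

\medskip\noindent{\bf Notations:} For $z=(x,t)$, let $B(x,r)$ be the open ball and $Q(z,r)=B(x,r)\times(t-r^2,t)$. The centre is omitted when it is the origin. We write $L^{s,q}=L^s_tL^q_x$ and $x_h=(x_1,x_2)$. For a cube $D$, the concentric cube dilated by the factor $k$ is $kD$. For a function $w$ on an interval, $\|w\|_{BV}=\sup|w|+\operatorname{Var}w$. The positive constants $c,C$ depend only on $p,s,q,M$ and on a number $\alpha$, which is fixed in \eqref{alpha} in terms of $p,s,q$.

\section{Preliminaries}\label{sec2}

\begin{definition}
A pair $(u,\Pi)$ is a suitable weak solution in $Q(1)$ if $u\in L^{\infty,2}(Q(1))$, $\nabla u\in L^2(Q(1))$, $\Pi\in L^{3/2}(Q(1))$, and both \eqref{NS} and
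\begin{equation}\label{lei}
\partial_t|u|^2+\Div\big((|u|^2+2\Pi)u\big)-\Delta|u|^2+2|\nabla u|^2\le0
\end{equation}
hold in the sense of distributions.
\end{definition}

For such pairs, \eqref{lei} is equivalent to Wolf's form of the local energy inequality, which is the one used in \cite{WWZ}; see \cite[Theorem 1.3]{Kwon}.

We use the standard interpolation inequality
\begin{equation}\label{interp}
\|f\|_{L^{l,k}(Q(\rho))}\le C\big(\|f\|_{L^{\infty,2}(Q(\rho))}+\|\nabla f\|_{L^2(Q(\rho))}\big),\qquad \frac2l+\frac3k=\frac32,\quad 2\le l\le\infty,
\end{equation}
for $1/2\le\rho\le1$, and the following three known results.

\begin{lemma}[{\cite[Theorem 1.4]{Kwon}}]\label{kwon}
For $p>2$ there is $\varepsilon_0(p)>0$ such that a suitable weak solution in $Q(z,r)$ with $r^{-2/p}\|u\|_{L^{p,3}(Q(z,r))}\le\varepsilon_0$ is bounded in $Q(z,r/4)$.
\end{lemma}

\begin{lemma}[{\cite{NU}; see \cite[Theorem 1.1]{AD}}]\label{nu}
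Let $p>2$. Suppose that $\vartheta$ and $b$ are smooth, $\Div b=0$, and $\partial_t\vartheta+b\cdot\nabla\vartheta=\Delta\vartheta$ in $Q(1/3)$. If $\|b\|_{L^{p,3}(Q(1/3))}\le A$, then $\sup_{Q(1/4)}|\vartheta|\le C(p,A)\|\vartheta\|_{L^1(Q(1/3))}$.
\end{lemma}

\begin{lemma}[{\cite[Lemma V.3.1]{Gi}}]\label{iter}
Let $X\ge0$ be bounded on $[1/2,3/4]$ and let $\mu>0$. If $X(\rho)\le\frac12X(\rho')+A(\rho'-\rho)^{-\mu}$ whenever $\rho<\rho'$, then $X(1/2)\le C(\mu)A$.
\end{lemma}

From now on $(u,\Pi)$ is a suitable weak solution in $Q(1)$ that satisfies \eqref{hyp}. Put
$$a(t)=1+\|u(t)\|_{L^p(B(1))},\qquad \mathcal TF=(-\Delta)^{-1}\partial_i\partial_jF_{ij},\qquad \pi=\mathcal T(\one_{B(1)}u\otimes u).$$
Then $\int_{-1}^0a^p\,dt\le C$. Since $p>2$, the Calder\'on--Zygmund theorem gives $\|\pi(t)\|_{L^{p/2}}\le Ca(t)^2$. It also gives $\pi\in L^{3/2}(Q(1))$.

The next lemma is a version of the decompositions in \cite{Wolf,Kwon}. As in \cite{Kwon}, the decomposition is made once and does not depend on the radius.

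\begin{lemma}\label{dec}
In $Q(3/4)$ one can write $u=v+h$, where $\Div h=0$, $\curl h=0$, and
\begin{equation}\label{hb}
\|h(t)\|_{C^3(B(3/4))}\le Ca(t),\qquad \|v\|_{L^p(Q(3/4))}+\|v_3\|_{L^{s,q}(Q(3/4))}\le C .
\end{equation}
The field $v$ satisfies
\begin{gather}
\partial_tv-\Delta v+\Div(u\otimes u)+\nabla\pi=0,\label{veq}\\
\partial_t|v|^2+\Div J+2|\nabla v|^2\le f,\label{vlei}
\end{gather}
where $J=|v|^2u+2\pi v-\nabla|v|^2$ and $f=-2v\cdot(u\cdot\nabla h)$. The quantity
$$X(\rho)=1+\|v\|^2_{L^{\infty,2}(Q(\rho))}+\|\nabla v\|^2_{L^2(Q(\rho))}+\|v\|^3_{L^3(Q(\rho))}$$
is finite for $\rho\le3/4$, and for $1/2\le\sigma<\sigma+d\le3/4$,
\begin{equation}\label{flux}
\iint_{Q(\sigma)}\big(|J|+|f|\big)\le C\iint_{Q(\sigma+d)}|v|^3+Cd^{-3}X(\sigma+d)^{1/2}.
\end{equation}
\end{lemma}

\begin{proof}
The function $P=\Pi-\pi\in L^{3/2}(Q(1))$ is harmonic in $x$. Let $\zeta\in C_c^\infty(B(1/8))$ be radial with integral one. Convolving \eqref{NS} with $\zeta$ and using the mean value property, we find in $B(3/4)$ that
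$$\partial_t(\zeta*u)=-\nabla P+G,\qquad G=\zeta*\big(\Delta u-\Div(u\otimes u)-\nabla\pi\big),\qquad \|G(t)\|_{C^3}\le Ca(t)^2 .$$
Choose a Lebesgue point $t_0$ of $t\mapsto u(t)$ with $\|u(t_0)\|_{L^p(B(1))}\le M$, and set
$$h(t)=-\int_{t_0}^t\nabla P\,dt'=\zeta*u(t)-\zeta*u(t_0)-\int_{t_0}^tG\,dt' .$$
The second expression gives the bound for $h$ in \eqref{hb}. It also gives $|h_3(x,t)|\le C(1+\|u_3(t)\|_{L^1(B(1))})$. The bounds for $v=u-h$ follow.

The first expression shows that $h$ is a harmonic gradient and lies in $W^{1,3/2}_tC^k_x$ for every $k$. Hence $X(3/4)<\infty$, equation \eqref{veq} holds, and $h$ may be used as a multiplier in \eqref{NS}. Expand $|v|^2=|u|^2-2u\cdot h+|h|^2$ and use \eqref{NS}, $\partial_th=-\nabla P$ and $\Delta h=0$. The result is that $\partial_t|v|^2+\Div J+2|\nabla v|^2-f$ equals the left side of \eqref{lei}. This proves \eqref{vlei}.

To prove \eqref{flux}, write $X=X(\sigma+d)$ and $B'=B(\sigma+d)$. For almost every $t\in(-\sigma^2,0)$, the norm $\|v(t)\|_{L^2(B')}$ is bounded both by $Ca(t)$ and by $X^{1/2}$. Thus
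$$\int_{B(\sigma)}\big(|v|^2|h|+|f|\big)\,dx\le Ca^2X^{1/2},\qquad \iint_{Q(\sigma)}\big|\nabla|v|^2\big|\le CX^{1/2}.$$
Split the pressure as
$$\pi=\mathcal T(\one_{B'}v\otimes v)+\mathcal T\big(\one_{B'}(u\otimes u-v\otimes v)\big)+\mathcal T(\one_{B(1)\setminus B'}u\otimes u).$$
The first term has $L^{3/2}$ norm at most $C\|v\|^2_{L^3(B')}$. The second has $L^2$ norm at most $Ca^2$. The third is bounded by $Cd^{-3}a^2$ on $B(\sigma)$. Multiply by $|v|$, integrate, and use $\int a^2dt\le C$.
\end{proof}

We turn to the virial inequality. Let $0<\alpha<1$ and write
$$\cI g(y)=\int_{\mathbb R^3}|x-y|^{\alpha-1}g(x)\,dx .$$
Fix $\eta\in C_c^\infty(B(1))$ equal to $1$ on $B(1/2)$. For $0<R\le1$ define
$$S_R(x)=x_3|x|^{1+\alpha}\eta(x/R),\qquad \varphi_R=\nabla\partial_3S_R-e_3\Delta S_R,\qquad \Psi_R(y,t)=\int v(x,t)\cdot\varphi_R(x-y)\,dx .$$

\begin{lemma}\label{virial}
Let $D^*$ be a cube of side $R$ such that $\Omega=3D^*\subset B(3/4)$, and let $y\in D^*$. Then $\Psi_R(y,\cdot)$ is absolutely continuous, and for almost every $t\in(-9/16,0)$,
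\begin{gather}
|\Psi_R(y,t)|\le CR^{3-3/q}\|v_3(t)\|_{L^q(\Omega)},\label{psib}\\
\partial_t\Psi_R(y,t)\ge c\,\cI(\one_\Omega|v|^2)(y)-C\,\cI(\one_\Omega v_3^2)(y)-CR^{\alpha-1}\int_\Omega|v|^2dx-C\big(1+R^2a(t)^2\big).\label{vir}
\end{gather}
\end{lemma}

\begin{proof}
Note that $B(y,R)\subset\Omega$. Since $\Div v=0$, we have $\Psi_R(y,t)=-\int v_3(x,t)\Delta S_R(x-y)\,dx$. As $|\Delta S_R|\le C$, this gives \eqref{psib}.

Let $0<|x|<R/2$ and $\varrho=|x_h|$. There $\partial_3S_R=|x|^{1+\alpha}+(1+\alpha)x_3^2|x|^{\alpha-1}$, so the horizontal part of $\varphi_R$ equals $g\,x_h/\varrho$, where
$$g=(1+\alpha)\,\varrho|x|^{\alpha-1}\Big[\alpha+(1-\alpha)\frac{\varrho^2}{|x|^2}\Big].$$
Its horizontal gradient is a symmetric $2\times2$ matrix with eigenvalues $g/\varrho$ and $\partial_\varrho g$. The bracket is at least $\alpha$ and is nondecreasing in $\varrho$. Moreover,
$$\partial_\varrho\big(\varrho|x|^{\alpha-1}\big)=|x|^{\alpha-1}\Big(1-(1-\alpha)\frac{\varrho^2}{|x|^2}\Big)\ge\alpha|x|^{\alpha-1}.$$
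Both eigenvalues are therefore at least $\alpha^2|x|^{\alpha-1}$.

All entries of $\nabla\varphi_R$ are bounded by $C|x|^{\alpha-1}$, and hence by $CR^{\alpha-1}$ when $|x|\ge R/2$. Young's inequality now gives, for all $x\ne0$ and $\xi\in\mathbb R^3$,
\begin{equation}\label{pos}
\xi\otimes\xi:\nabla\varphi_R(x)\ge|x|^{\alpha-1}\Big(\frac{\alpha^2}2|\xi|^2-C\xi_3^2\Big)-CR^{\alpha-1}|\xi|^2 .
\end{equation}

The field $\varphi_R$ is divergence free, has compact support, and belongs to $W^{1,3}\cap W^{2,3/2}$. By density it is an admissible test field in \eqref{veq}, and
$$\partial_t\Psi_R(y,t)=\int_\Omega u\otimes u:\nabla\varphi_R(x-y)\,dx+\int_\Omega v\cdot\Delta\varphi_R(x-y)\,dx .$$
In the first integral apply \eqref{pos} with $\xi=v+h$. By \eqref{hb}, the terms containing $h$ cost at most $CR^2a^2$. Since $|\Delta\varphi_R|\le C|x|^{\alpha-2}$, the second integral is at most
$$C\big(\cI(\one_\Omega|v|^2)(y)\big)^{1/2}\Big(\int_{B(1)}|x|^{\alpha-3}dx\Big)^{1/2}$$
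in absolute value. Young's inequality completes the proof of \eqref{vir}.
\end{proof}

\section{Caccioppoli estimate}\label{sec3}

We first fix the exponents. Condition \eqref{range} says that
$$\beta:=(p-2)\Big(2-\frac3q\Big)-\frac1s>0,$$
and it implies $2/s+3/q<2$. Choose $s_0\in(2,s)$ and $q_0<q$ with $2/s_0+3/q_0=2$. Define $l,k$ by $1/l=1/2-1/s_0$ and $1/k=5/6-1/q_0$. Then $(l,k)$ is admissible in \eqref{interp}, and
$$\frac12\Big(\frac1s+\frac1l\Big)<\frac14,\qquad \frac12\Big(\frac1q+\frac1k\Big)<\frac5{12}.$$
These inequalities persist when the weights $\frac12,\frac12$ are replaced by $\frac{1+\gamma}2,\frac{1-\gamma}2$ with a small $\gamma\in(0,1)$. By H\"older's inequality, \eqref{hb} and \eqref{interp},
\begin{equation}\label{v3}
\|v_3\|^4_{L^{4,12/5}(Q(\rho))}\le C\|v_3\|_{L^{s,q}(Q(\rho))}^{2(1+\gamma)}\|v_3\|_{L^{l,k}(Q(\rho))}^{2(1-\gamma)}\le CX(\rho)^{1-\gamma}
\end{equation}
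for $1/2\le\rho\le3/4$. We set
\begin{equation}\label{alpha}
\alpha=\tfrac1{70}\min\{\beta,\ \gamma,\ p-2\}\le\tfrac1{140}.
\end{equation}

Fix $1/2\le\rho<\rho'\le3/4$ and put
$$d=\frac{\rho'-\rho}4,\qquad \rho_j=\rho+jd,\qquad I=(-\rho_2^2,0),\qquad X=X(\rho'),\qquad K=X^\alpha .$$
In Propositions \ref{step} and \ref{cubic} we assume that
\begin{equation}\label{large}
K\ge\max\{d^{-1},K_0\}.
\end{equation}
Here $K_0\ge16$ is a large constant, on which the other constants will not depend. By \eqref{flux} and $d^{-3}\le K^3\le X^{1/2}$,
\begin{equation}\label{fluxX}
\iint_{Q(\rho_3)}\big(|J|+|f|\big)\le CX .
\end{equation}

For a dyadic number $r\le K^{-2}$, let $\cD_r$ be the family of dyadic cubes of side $r$ that meet $B(\rho_2)$. Since $5r\le d$, the cubes $4D$ with $D\in\cD_r$ lie in $B(\rho_3)$. They have bounded overlap. Choose smooth functions $\chi_D$ with $\one_{3D}\le\chi_D\le\one_{4D}$ and $|\nabla\chi_D|\le C/r$, and let
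$$m_D(t)=\int\chi_D|v|^2dx,\qquad t\in I .$$
Then $m_D\le X$ and $\sum_{D\in\cD_r}m_D\le CX$.

By \eqref{vlei}, we have $m_D'\le g_D:=C\int_{4D}(r^{-1}|J|+|f|)\,dx$ in the sense of distributions. So $m_D$ has a right-continuous representative of bounded variation, which we use from now on. As $m_D\ge0$, its $BV$ norm is at most $C$ times the sum of its initial value and $\int_Ig_D\,dt$. Thus \eqref{fluxX} gives
\begin{equation}\label{bv}
\sum_{D\in\cD_r}\|m_D\|_{BV}\le\frac{CX}r .
\end{equation}

We measure the concentration of energy at scale $r$ and level $\lambda>0$ by
$$\cE(r,\lambda)=\int_I\sum_{D\in\cD_r}m_D(t)\,\one_{\{m_D(t)>\lambda r^{1-\alpha}\}}\,dt .$$
The next proposition passes from one scale to a larger one.

\begin{prop}\label{step}
There is a constant $\kappa\in(0,1)$ such that, for dyadic $r,R$ with $16r\le R\le K^{-2}$, for $\lambda>0$ and for $0<\tau\le1$,
\begin{equation}\label{rec}
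\cE(r,\lambda)\le C\,\cE(R,\kappa\lambda)+CX\tau+\frac{CX}\lambda\Big(\frac Rr\,R^{2-3/q}\tau^{-1/s}+X^{-\gamma}\Big).
\end{equation}
\end{prop}

\begin{proof}
For $D\in\cD_r$ let $D^*\in\cD_R$ be the cube containing it. Then $4D\subset3D^*$, and so
\begin{equation}\label{parent}
\sum_{D\subset D^*}m_D\le Cm_{D^*}.
\end{equation}

\emph{Step 1: the weights.} Define
$$\theta_{D^*}=\min\Big\{1,\Big(2-\frac{m_{D^*}}{\kappa\lambda R^{1-\alpha}}\Big)_+\Big\},\qquad w_D=\Big(m_D-\frac\lambda2r^{1-\alpha}\Big)_+\theta_{D^*}.$$
If $m_D>\lambda r^{1-\alpha}$ and $m_{D^*}\le\kappa\lambda R^{1-\alpha}$, then $m_D\le2w_D$. Together with \eqref{parent}, this shows that
\begin{equation}\label{s1}
\cE(r,\lambda)\le C\,\cE(R,\kappa\lambda)+2\sum_D\int_Iw_D\,dt .
\end{equation}

Take two times $t,t'$, labelled so that $\theta_{D^*}(t)\ge\theta_{D^*}(t')$. Then
$$|w_D(t)-w_D(t')|\le|m_D(t)-m_D(t')|+m_D(t)\big(\theta_{D^*}(t)-\theta_{D^*}(t')\big).$$
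The last term vanishes unless $\theta_{D^*}(t)>0$. In that case $\sum_{D\subset D^*}m_D(t)\le C\kappa\lambda R^{1-\alpha}$ by \eqref{parent}. The sum of these last terms over $D\subset D^*$ is therefore at most $C|m_{D^*}(t)-m_{D^*}(t')|$. Applying \eqref{bv} at both scales, we get
\begin{equation}\label{wbv}
\sum_D\|w_D\|_{BV}\le\frac{CX}r .
\end{equation}

\emph{Step 2: an upper bound.} Let $\Psi_D(t)$ be the mean of $\Psi_R(\cdot,t)$ over $D$. By \eqref{hb} and Chebyshev's inequality, $\|v_3(t)\|_{L^q(B(3/4))}\le C\tau^{-1/s}$ outside a set of times of measure at most $\tau$. Outside this set, \eqref{psib} gives
$$|\Psi_D(t)|<Z:=C_1R^{3-3/q}\tau^{-1/s}\qquad\text{for all }D,$$
with a suitable constant $C_1\ge1$. Put $\tilde w_D=w_D\one_{\{|\Psi_D|<Z\}}$. Since $\sum_Dw_D\le CX$,
\begin{equation}\label{s2}
\sum_D\int_Iw_D\,dt\le\sum_D\int_I\tilde w_D\,dt+CX\tau .
\end{equation}
The truncation $\hat\Psi_D=\max\{-Z,\min\{\Psi_D,Z\}\}$ is absolutely continuous, and $w_D\hat\Psi_D'=\tilde w_D\Psi_D'$ almost everywhere. Integration by parts and \eqref{wbv} yield
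\begin{equation}\label{up}
\sum_D\int_I\tilde w_D\Psi_D'\,dt\le2Z\sum_D\|w_D\|_{BV}\le\frac{CZX}r .
\end{equation}

\emph{Step 3: a lower bound.} Fix $t$ and $D^*$, and write
$$\Omega=3D^*,\qquad N=\cI(\one_\Omega|v|^2),\qquad W=\sum_{D\subset D^*}\tilde w_D\frac{\one_D}{|D|}.$$
Suppose that $y\in D$ and $w_D>0$. Since $4D\subset B(y,5r)\cap\Omega$,
\begin{equation}\label{Nlow}
N(y)\ge(5r)^{\alpha-1}m_D\ge\frac\lambda{10},\qquad R^{\alpha-1}\int_\Omega|v|^2dx\le2\kappa\lambda\le20\kappa N(y).
\end{equation}
We fix $\kappa$ so small that, at such points, the third term on the right of \eqref{vir} is absorbed by half of the first. Multiplying \eqref{vir} by $W$ and integrating in $y$ gives
\begin{equation}\label{low}
\sum_{D\subset D^*}\tilde w_D\Psi_D'\ge c\int WN-C\int W\,\cI(\one_\Omega v_3^2)-C(1+R^2a^2)\int W .
\end{equation}

For $x\in4D$ and any $y$, we have $\cI(\one_D/|D|)(y)\le C|x-y|^{\alpha-1}$. Since $\tilde w_D\le\int_{4D}|v|^2$ and the cubes $4D$ have bounded overlap, it follows that $\cI W\le CN$. The kernel $|x|^{\alpha-1}$ is positive definite, and it is at most $C|x|^{-1}$ for $|x|\le2$. By the Cauchy--Schwarz and Hardy--Littlewood--Sobolev inequalities,
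$$\int W\,\cI(\one_\Omega v_3^2)\le\Big(\int W\,\cI W\Big)^{\frac12}\Big(\int_\Omega v_3^2\,\cI(\one_\Omega v_3^2)\Big)^{\frac12}\le C\Big(\int WN\Big)^{\frac12}\|v_3\|^2_{L^{12/5}(\Omega)}.$$
Insert this in \eqref{low}, and use Young's inequality and \eqref{Nlow}. Then sum over $D^*$, using the bounded overlap of the cubes $3D^*$ and $4>12/5$. We obtain
$$c\lambda\sum_D\tilde w_D\le\sum_D\tilde w_D\Psi_D'+C\|v_3\|^4_{L^{12/5}(B(\rho_3))}+C(1+R^2a^2)\sum_Dm_D .$$

Finally, integrate over $I$. We use \eqref{up}, \eqref{v3} and the bound $\sum_Dm_D\le C\min\{a^2,X\}$ to find
$$\lambda\sum_D\int_I\tilde w_D\,dt\le C\Big(\frac{ZX}r+X^{1-\gamma}+1+R^2X\Big)\le CX\Big(\frac Zr+X^{-\gamma}\Big),$$
because $R^2\le Z/r$. Now \eqref{rec} follows from \eqref{s1} and \eqref{s2}.
\end{proof}

Iterating this estimate gives a power saving in the cubic term.

\begin{prop}\label{cubic}
If $K_0$ is large enough, then
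$$\iint_{Q(\rho_2)}|v|^3\,dxdt\le CK^{-3}X .$$
\end{prop}

\begin{proof}
Set $U_-=(K^{-3}X)^{1/(3-p)}$ and $U_+=K^9X^2$. By \eqref{hb} and \eqref{interp}, the parts of the integral where $|v|\le U_-$ and where $|v|>U_+$ are bounded, respectively, by
$$U_-^{3-p}\iint_{Q(\rho_2)}|v|^p\le CK^{-3}X\qquad\text{and}\qquad U_+^{-1/3}\iint_{Q(\rho_2)}|v|^{10/3}\le CU_+^{-1/3}X^{5/3}=CK^{-3}X .$$
There are at most $C(1+\log X)\le CK$ dyadic levels between $U_-$ and $U_+$. It is therefore enough to prove that
\begin{equation}\label{level}
U^3\,\big|\{|v|>U\}\cap Q(\rho_2)\big|\le CK^{-4}X\qquad\text{for }U_-\le U\le U_+ .
\end{equation}
Every such $U$ satisfies
\begin{equation}\label{U}
X\le K^3U^{3-p},\qquad X^{1/2}\le U\le K^9X^2 .
\end{equation}

\emph{The smallest scale.} Let $r_0$ be dyadic with $\frac12K^{-2}U^{-1/2}<r_0\le K^{-2}U^{-1/2}$. By \eqref{U} we have $r_0\ge X^{-2}$, so $r_0^\alpha\ge K^{-2}$. Hence
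$$\lambda_0:=\tfrac14U^2r_0^{2+\alpha}\ge\tfrac1{16}K^{-6}U .$$
Let $v_D(t)$ be the mean of $v$ over $D\in\cD_{r_0}$. At a point of $D$ where $|v|>U$, either $|v-v_D|>U/2$ or $|v_D|>U/2$. In the second case, $m_D>\frac14U^2|D|=\lambda_0r_0^{1-\alpha}$. In the first case we use the inequalities of Chebyshev and Poincar\'e. This gives
\begin{equation}\label{split}
U^3\,\big|\{|v|>U\}\cap Q(\rho_2)\big|\le CUr_0^2X+4U\cE(r_0,\lambda_0)\le CK^{-4}X+4U\cE(r_0,\lambda_0).
\end{equation}

\emph{The largest scale.} Let $\Lambda$ be the power of two with $K\le\Lambda<2K$, and put $r_j=\Lambda^jr_0$ and $\lambda_j=\kappa^j\lambda_0$. Let $n$ be the first index with $r_n\ge K^7X/U$. By \eqref{U} we have $n\ge1$. By \eqref{U} and \eqref{alpha},
\begin{equation}\label{rn}
r_n\le\frac{2K^8X}U\le2K^{11}U^{2-p}\le2K^{11}X^{-(p-2)/2}\le K^{-2}.
\end{equation}
Since $K^nX^{-2}\le r_n\le1$, the number of steps satisfies $n\le2/\alpha$. If $K_0\ge16\kappa^{-2/\alpha}$, then
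$$\lambda_nr_n^{1-\alpha}\ge\lambda_nr_n\ge\tfrac1{16}\kappa^{2/\alpha}KX\ge X .$$
No cube has $m_D>X$, so $\cE(r_n,\lambda_n)=0$.

\emph{Iteration.} Apply Proposition \ref{step} with $(r,R,\lambda)=(r_j,r_{j+1},\lambda_j)$ for $0\le j<n$, and with $\tau=K^{-4}U^{-1}$. Since $n\le2/\alpha$, the constants remain bounded, and
$$U\cE(r_0,\lambda_0)\le CK^{-4}X+CK^6X\big(Kr_n^{2-3/q}\tau^{-1/s}+X^{-\gamma}\big).$$
By \eqref{rn} we have $r_n^{2-3/q}\le4K^{22}U^{-(p-2)(2-3/q)}$. Also $\tau^{-1/s}\le K^2U^{1/s}$, because $s>2$. Therefore
$$U\cE(r_0,\lambda_0)\le CX\big(K^{-4}+K^{31}U^{-\beta}+K^6X^{-\gamma}\big)\le CK^{-4}X .$$
In the last step we used $U^\beta\ge X^{\beta/2}\ge K^{35}$ and $X^\gamma\ge K^{70}$. With \eqref{split}, this proves \eqref{level}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{cacc}]
Suppose first that \eqref{large} holds. Test \eqref{vlei} with a cut-off function that equals $1$ on $Q(\rho)$ and vanishes near the parabolic boundary of $Q(\rho_1)$. By \eqref{flux} with $\sigma=\rho_1$ and Proposition \ref{cubic},
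$$X(\rho)\le Cd^{-2}\Big(\iint_{Q(\rho_2)}|v|^3+d^{-3}X^{1/2}\Big)\le CK^2\big(K^{-3}X+K^3X^{1/2}\big)\le CK^{-1}X .$$
After enlarging $K_0$, this gives $X(\rho)\le\frac12X(\rho')$.

If \eqref{large} fails, then $X(\rho)\le X(\rho')\le(K_0+d^{-1})^{1/\alpha}$. In both cases,
$$X(\rho)\le\tfrac12X(\rho')+C(\rho'-\rho)^{-1/\alpha},\qquad \tfrac12\le\rho<\rho'\le\tfrac34 .$$
Lemma \ref{iter} yields
\begin{equation}\label{Xb}
X(1/2)\le C .
\end{equation}
The estimate for $u=v+h$ follows from \eqref{Xb}, \eqref{interp} and \eqref{hb}.
\end{proof}

\section{Compactness arguments and proof of Theorem \ref{main}}\label{sec4}

We first treat flows without a vertical component. As in \cite{KRZ}, the point is that their vertical vorticity solves a drift-diffusion equation.

\begin{prop}\label{limit}
Let $u=v+h$ in $Q(1/2)$, where $v\in L^\infty_tL^2_x\cap L^2_tH^1_x$ and $h\in L^p_tC^1_x$. Assume that $\Div u=0$, $u_3=0$, and
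$$(\partial_t-\Delta)\curl u+\curl\Div(u\otimes u)=0$$
in the sense of distributions. Then $v\in L^{p,\infty}(Q(1/8))$.
\end{prop}

\begin{proof}
We have $u\in L^2_tH^1_x\cap L^{p,3}$. Because $u_3=0$, the function $\omega=\partial_1u_2-\partial_2u_1\in L^2$ solves
$$\partial_t\omega+\Div(u\omega)=\Delta\omega .$$
Let $\omega_\epsilon$ be its mollification in $x$. By the commutator lemma of DiPerna and Lions \cite[Lemma II.1]{DL}, which applies to $u\in L^2_tH^1_x$ and $\omega\in L^2$,
$$\partial_t\omega_\epsilon+u\cdot\nabla\omega_\epsilon-\Delta\omega_\epsilon\to0\quad\text{in }L^1(Q(2/5)).$$

For fixed $\epsilon$, mollify $\omega_\epsilon$ in time and $u$ in space and time, at a much finer scale and using only earlier times. This produces $\omega_j$ and $b_j$, smooth on $\overline{Q(1/3)}$, such that $\Div b_j=0$, the $b_j$ are bounded in $L^{p,3}$, and
$$\omega_j\to\omega,\qquad g_j:=\partial_t\omega_j+b_j\cdot\nabla\omega_j-\Delta\omega_j\to0\qquad\text{in }L^1(Q(1/3)).$$
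Let $\psi_j$ solve $\partial_t\psi_j+b_j\cdot\nabla\psi_j-\Delta\psi_j=g_j$ in $Q(1/3)$, with zero data on the parabolic boundary. Since $\Div b_j=0$, we have $\sup_t\|\psi_j(t)\|_{L^1}\le\|g_j\|_{L^1}\to0$. Apply Lemma \ref{nu} to $\omega_j-\psi_j$ and let $j\to\infty$. We conclude that $\omega\in L^\infty(Q(1/4))$.

For almost every $(x_3,t)$ with $|x_3|<1/8$ and $-1/16<t<0$, the planar field $(u_1,u_2)$ is divergence free in the disc $E=\{|x_h|<3/16\}$ and has curl $\omega$. The interior elliptic estimate gives
$$\sup_{|x_h|<1/8}|u(x_h,x_3,t)|\le C\big(\|\omega\|_{L^\infty(Q(1/4))}+\|u(\cdot,x_3,t)\|_{L^2(E)}\big).$$
By the Sobolev inequality in the variable $x_3$,
$$\sup_{|x_3|<1/8}\|v(\cdot,x_3,t)\|_{L^2(E)}\le C\|v(t)\|_{L^2(B(1/2))}^{1/2}\|v(t)\|_{H^1(B(1/2))}^{1/2}.$$
The right side lies in $L^4_t$. Since $p\le4$ and $h\in L^{p,\infty}$, the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
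Suppose that the theorem fails. Then there are suitable weak solutions $u^n$ that satisfy \eqref{hyp}, with $u_3^n\to0$ in $L^1(Q(1))$ and $u^n\notin L^\infty(Q(1/16))$. Write $u^n=v^n+h^n$ as in Lemma \ref{dec}.

On $Q(1/2)$, the fields $v^n$ are bounded in $L^\infty_tL^2_x\cap L^2_tH^1_x$ by \eqref{Xb}, and the $h^n$ are bounded in $L^p_tC^3_x$. By \eqref{veq}, $\partial_tv^n$ is bounded in $L^{p/2}_tW_x^{-1,p/2}$. By the Aubin--Lions lemma and \eqref{interp}, a subsequence satisfies
$$v^n\to v\ \text{ in }L^3(Q(1/2)),\qquad h^n\rightharpoonup h\ \text{ in }L^p_tH^3_x .$$
The limit $u=v+h$ is divergence free, $\curl h=0$, and $u_3=0$.

Take the curl of \eqref{veq}. The terms $\Div(h^n\otimes h^n)=\frac12\nabla|h^n|^2$ drop out, as does $\Div(h\otimes h)$. Every other product contains the strongly convergent factor $v^n$ and passes to the limit. So Proposition \ref{limit} applies, and $v\in L^{p,\infty}(Q(1/8))$.

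For $z\in\overline{Q(1/16)}$ and $r\le1/16$, H\"older's inequality gives
$$r^{-2/p}\|u^n\|_{L^{p,3}(Q(z,r))}\le Cr^{1-2/p}\big(\|v\|_{L^{p,\infty}(Q(1/8))}+\|h^n\|_{L^{p,\infty}(Q(1/8))}\big)+r^{-2/p}\|v^n-v\|_{L^3(Q(1/2))}.$$
Since $p>2$, we can fix $r$ so that the first term on the right is at most $\varepsilon_0/2$ for all $n$. For large $n$ the second term is also at most $\varepsilon_0/2$. By Lemma \ref{kwon}, $u^n$ is then bounded in every $Q(z,r/4)$. Finitely many of these cylinders cover $Q(1/16)$, which is a contradiction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AD} D. Albritton and H. Dong, Regularity properties of passive scalars with rough divergence-free drifts, arXiv:2107.12511.

\bibitem{CKN} L. Caffarelli, R. Kohn and L. Nirenberg, Partial regularity of suitable weak solutions of the Navier--Stokes equations, \emph{Comm. Pure Appl. Math.} \textbf{35} (1982), 771--831.

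\bibitem{Chae} D. Chae, Liouville type of theorems for the Euler and the Navier--Stokes equations, arXiv:0809.0743.

\bibitem{CW} D. Chae and J. Wolf, On the Liouville type theorems for self-similar solutions to the Navier--Stokes equations, \emph{Arch. Ration. Mech. Anal.} \textbf{225} (2017), 549--572.

\bibitem{CKSTT} J. Colliander, M. Keel, G. Staffilani, H. Takaoka and T. Tao, Global existence and scattering for rough solutions of a nonlinear Schr\"odinger equation on $\mathbb R^3$, \emph{Comm. Pure Appl. Math.} \textbf{57} (2004), 987--1014.

\bibitem{DL} R. J. DiPerna and P.-L. Lions, Ordinary differential equations, transport theory and Sobolev spaces, \emph{Invent. Math.} \textbf{98} (1989), 511--547.

\bibitem{DS} S. Yu. Dobrokhotov and A. I. Shafarevich, Some integral identities and remarks on the decay at infinity of the solutions to the Navier--Stokes equations in the entire space, \emph{Russian J. Math. Phys.} \textbf{2} (1994), 133--135.

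\bibitem{FR} J. Frehse and M. R\r{u}\v{z}i\v{c}ka, On the regularity of the stationary Navier--Stokes equations, \emph{Ann. Scuola Norm. Sup. Pisa Cl. Sci.} \textbf{21} (1994), 63--95.

\bibitem{Gi} M. Giaquinta, \emph{Multiple Integrals in the Calculus of Variations and Nonlinear Elliptic Systems}, Princeton University Press, 1983.

\bibitem{HWZ} C. He, Y. Wang and D. Zhou, New $\varepsilon$-regularity criteria of suitable weak solutions of the 3D Navier--Stokes equations at one scale, arXiv:1709.01382.

\bibitem{KN} K. Kang and D. D. Nguyen, Local regularity criteria in terms of one velocity component for the Navier--Stokes equations, \emph{J. Math. Fluid Mech.} \textbf{25} (2023); arXiv:2206.02490.

\bibitem{KRZ} I. Kukavica, W. Rusin and M. Ziane, An anisotropic partial regularity criterion for the Navier--Stokes equations, \emph{J. Math. Fluid Mech.} \textbf{19} (2017), 123--133.

\bibitem{Kwon} H. Kwon, The role of the pressure in the regularity theory for the Navier--Stokes equations, \emph{J. Differential Equations} \textbf{357} (2023), 1--31. Theorem numbers refer to arXiv:2104.03160.

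\bibitem{LS} O. Ladyzhenskaya and G. Seregin, On partial regularity of suitable weak solutions to the three-dimensional Navier--Stokes equations, \emph{J. Math. Fluid Mech.} \textbf{1} (1999), 356--387.

\bibitem{LWZ} S. Li, W. Wang and D. Zhou, Remarks on interior regularity criteria without pressure for the Navier--Stokes equations, arXiv:2305.00698.

\bibitem{Lin} F. Lin, A new proof of the Caffarelli--Kohn--Nirenberg theorem, \emph{Comm. Pure Appl. Math.} \textbf{51} (1998), 241--257.

\bibitem{NU} A. I. Nazarov and N. N. Ural'tseva, The Harnack inequality and related properties for solutions of elliptic and parabolic equations with divergence-free lower-order coefficients, \emph{St. Petersburg Math. J.} \textbf{23} (2012), 93--115.

\bibitem{WWZ} Y. Wang, G. Wu and D. Zhou, A regularity criterion at one scale without pressure for suitable weak solutions to the Navier--Stokes equations, arXiv:1811.09927.

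\bibitem{Wolf} J. Wolf, On the local regularity of suitable weak solutions to the generalized Navier--Stokes equations, \emph{Ann. Univ. Ferrara} \textbf{61} (2015), 149--171.

\bibitem{Yu} R. Yu, Finite-scale one-component regularity via harmonic pressure for the 3D Navier--Stokes equations, arXiv:2606.08352.

\end{thebibliography}
\end{document}
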